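\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\OL{\mathcal{O}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\m{\mathfrak{m}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\Gal{\mathrm{Gal}}
\def\Ind{\mathrm{Ind}}
\def\Ad{\mathrm{ad}}
\def\rank{\mathrm{rank}}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\rbar{\overline{r}}
\def\ebar{\overline{\epsilon}}
\def\Ru{R^{\mathrm{unr}}}
\def\Runiv{R^{\mathrm{univ}}}
\def\Rloc{R^{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\begin{document}

\title{Polynomial bounds for unramified deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

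\begin{abstract}
Allen and Calegari showed that the unramified deformation ring $\Ru$ of a representation $\rhobar:G_F\to\GL_n(k)$ is finite over $W(k)$ when $F$ is totally real and $\rhobar$ has large image. We bound the number of generators of this module by a power of the discriminant times the level, and we allow $F$ to have complex places. The same bound holds for the global deformation ring as a module over the local one. Polynomial growth in the level does occur, even with fixed determinant.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $F$, a finite field $k$ of characteristic $p$ with ring of Witt vectors $\OL$, and a continuous, absolutely irreducible
$$\rhobar:G_F\to\GL_n(k).$$
Let $S$ be a finite set of finite places of $F$, none above $p$. Following~\cite{AC}, we write $\Ru$ for the ring classifying the deformations $\rho$ of $\rhobar$ such that $\rho(I_v)\to\rhobar(I_v)$ is injective for all finite $v\notin S$. Dropping the condition at the places above $p$ gives a ring $\Runiv$. It is an algebra over the completed tensor product $\Rloc$ of the framed local deformation rings at those places.

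Boston's form of the unramified Fontaine--Mazur conjecture~\cite{Boston} implies that $\Ru$ is a finite $\OL$-module. For $n=1$, the ring $\Ru$ is the group ring of a quotient of a ray class group, so this amounts to the finiteness of the class number. In that case Minkowski's method gives more: the class number is at most a fixed power of the discriminant. Our subject is the corresponding estimate for $n\ge2$.

Write $D_F$ for the absolute value of the discriminant, $q_v$ for the norm of $v$, and $\|S\|=\prod_{v\in S}q_v$. Let $\Sigma$ consist of $S$, the places above $p$, and the finite places where $\rhobar$ ramifies. Put
$$\Delta=D_F\,\|\Sigma\|.$$

\begin{theorem}\label{theorem:one}
Let $F^+$ be the maximal totally real subfield of $F$, and let $\widetilde F$ be the Galois closure of $F/F^+$. Suppose that $n\ge2$ and that one of the following holds.
\begin{enumerate}
\item[(a)] $p>2n^2-1$, the representation $\Ad^0(\rhobar)|G_{F(\zeta_p)}$ is absolutely irreducible, $p\nmid[\widetilde F:F^+]$, and $F\cap F^+(\zeta_p)=F^+$.
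\item[(b)] $n=2$, $p>2$, $F=F^+$, $\rhobar$ is totally odd, and $\rhobar(G_{F(\zeta_p)})$ is adequate.
\end{enumerate}
Then the $\OL$-module $\Ru$ and the $\Rloc$-module $\Runiv$ are each generated by at most $\Delta^C$ elements, where $C$ depends only on $n$, $\#k$ and $[F:\Q]$.

If $F$ is totally real, $p>2n^2-1$, and the image of $\rhobar$ contains $\SL_n(\F_p)$, then $C$ depends only on $n$ and $\#k$.
\end{theorem}

The last two conditions in (a) are empty for totally real $F$. For any $F$, they hold if $p>[F:\Q]$ and $p$ is unramified in $F$. The final assertion of the theorem applies to families of growing degree: if $\Delta^{1/[F:\Q]}$ stays bounded, then $\log\dim_k\Ru/p=O([F:\Q])$.

For totally real $F$, the hypotheses are those of Theorem~1 of Allen and Calegari~\cite{AC}, which asserts that the two modules are finite and gives no bound. More is known for odd two-dimensional representations of $G_\Q$. Calegari and Geraghty~\cite{CG} identify minimal unramified deformation rings with Hecke algebras of weight one, and Zhang~\cite{Zhang} and Luo~\cite{Luo} prove finiteness theorems without hypotheses on the residual image. We know of no earlier estimate for general $n$, or for even $\rhobar$.

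Apart from the value of $C$, the dependence on $S$ is best possible, and this is not only because of twisting by characters.

\begin{theorem}\label{theorem:lower}
Fix $\rhobar$ as in Theorem~\ref{theorem:one}. Let $A_S$ be the quotient of $\Ru/p$ classifying deformations with determinant $\det\rhobar$. There are $c>0$ and infinitely many sets $S$, all of the same cardinality, with $\dim_kA_S\ge\|S\|^c$.
\end{theorem}

Theorem~\ref{theorem:one} has the following consequences. The second concerns infinitely ramified representations.

\begin{corr}\label{corr:order}
In the situation of Theorem~\ref{theorem:one}, there are at most $\Delta^C$ homomorphisms of $\OL$-algebras $\Ru\to\Qbar_p$. After increasing $C$, every element of the image of $G_F$ in $\GL_n(\Ru/p)$ has order at most $\Delta^C$.
\end{corr}

\begin{corr}\label{corr:growth}
Let $\rhobar$ be as in Theorem~\ref{theorem:one}. Let $\rho:G_F\to\GL_n(k[[t]])$ be a continuous lift with nonconstant trace, such that $\rho(I_v)\to\rhobar(I_v)$ is injective for $v|p$. Let $S_j$ be the set of $v$ for which $(\rho\bmod t^j)(I_v)\to\rhobar(I_v)$ is not injective. Then there is $c>0$ such that $\|S_j\|\ge j^c$ for all large $j$.
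\end{corr}

There is also a version for the group $\GG_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$ of~\cite[\S2.1]{CHT}, with multiplier $\nu$. The rings $\Ru$, $\Runiv$, $\Rloc$ and the number $\Delta$ are defined as before.

\begin{theorem}\label{theorem:unitary}
Let $K$ be a CM field with maximal totally real subfield $E$. Let $\rbar:G_E\to\GG_n(k)$ be continuous, with $\rbar^{-1}(\GG_n^0(k))=G_K$ and $\nu\circ\rbar$ totally odd. Suppose that $p\ge2(n+1)$, that $\rbar|G_{K(\zeta_p)}$ is absolutely irreducible, and that $K\not\subset E(\zeta_p)$. Then $\Ru$ over $\OL$, and $\Runiv$ over $\Rloc$, are generated as modules by at most $\Delta^C$ elements, where $C$ depends only on $n$, $\#k$ and $[E:\Q]$.
\end{theorem}

This is a quantitative form of~\cite[Theorem~4]{AC}, except that the hypothesis $\zeta_p\notin K$ made there is slightly weaker than our last one. Both upper bounds come from a statement about symplectic representations. We write $\epsilon$ for the $p$-adic cyclotomic character.

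\begin{theorem}\label{theorem:main}
Let $p>2$, let $E$ be totally real, and let $A$ be an Artinian local $k$-algebra with residue field $k$. Let $r:G_E\to\GSp_N(A)$ be continuous, with totally odd multiplier valued in $k^\times$, and suppose that $\rbar(G_{E(\zeta_p)})$ is adequate. Let $\Sigma$ be a finite set of finite places containing those above $p$ and those where $r$ ramifies. Put $\Delta=D_E\|\Sigma\|$, and suppose that $\#r(I_v)\le b$ for $v|p$. Then there is a proper ideal $J\subset A$ such that
$$\dim_kA\le\Delta^C\dim_kA/J\qquad\text{and}\qquad\#(r\bmod J)(G_E)\le C,$$
where $C$ depends only on $N$, $\#k$, $b$ and $[E:\Q]$.

If the multiplier is $\ebar^{1-N}$, and $\rbar(G_M)$ is adequate whenever $E(\zeta_p)\subset M\subset E\Q^{\mathrm{ab}}$, then $C$ may be taken independent of $[E:\Q]$.
\end{theorem}

We take two ideas from~\cite{AC}: the passage to $\Ad^0$, and the comparison of unramified with ordinary deformations. A finite ordinary deformation ring could still have large $p$-torsion, which its points in characteristic zero do not detect. The main point here is that its \emph{unramified} quotient modulo $p$ nevertheless has length at most the number of those points (Proposition~\ref{prop:length} and \S\ref{sec:count}). This refines the lifting argument of Khare and Wintenberger~\cite{KW}. The points are counted by the class number of a definite unitary group. For that count to be useful, we prove the potential automorphy of $\rbar$ with control of the discriminant. We follow~\cite[\S3.1]{BLGGT}, replacing Moret-Bailly's theorem~\cite{MB} by a direct construction. An effective form of potential modularity for $\GL_2$ appears in work of Alp\"oge~\cite{Alpoge}.

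One would like the bound of Theorem~\ref{theorem:one} for every $F$, $p$ and $\rhobar$. We do not prove this, since the method requires an adequate polarized representation built from $\rhobar$. Nor do we prove new cases of the unramified Fontaine--Mazur conjecture in characteristic zero.

\section{Some Local Rings}

In this section $\OL$ is the ring of integers of any finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. If $A$ is an Artinian local $k$-algebra with residue field $k$ and $B$ is a subalgebra, Nakayama's lemma gives
\begin{equation}\label{eq:nak}
\dim_kA\le\dim_kB\cdot\dim_kA/\m_BA.
\end{equation}

\begin{lemma}\label{lemma:charpoly}
Let $Q\ge2$, and suppose that $\tau\in\GL_N(A)$ has the same characteristic polynomial as $\tau^Q$. Then the coefficients of this polynomial generate a $k$-algebra of dimension at most $(NQ)^N$.
\end{lemma}

\begin{proof}
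Factor the polynomial as $\prod(X-x_i)$ over a finite free $A$-algebra. It also equals $\prod(X-x_i^Q)$, so $\prod_j(x_i^Q-x_j)=0$ for each $i$. This expresses $x_i^{NQ}$ in terms of monomials of lower total degree. Hence the monomials with all exponents below $NQ$ span $k[x_1,\dots,x_N]$.
\end{proof}

\begin{lemma}\label{lemma:rank}
Let $B=k[[z_1,\dots,z_m]]$, let $I$ be a proper ideal of finite colength, and let $M$ be a finite $B$-module. Then $\dim_kM/IM\ge\rank_B(M)\dim_kB/I$.
\end{lemma}

\begin{proof}
Put $A=B/I$, and let $a_i\in A$ be the image of $z_i$. As $a_i$ is nilpotent, $A\otimes_kB=A[[z]]$ is free of rank $\dim_kA$ over $B'=k[[z_1-a_1,\dots,z_m-a_m]]$. The finite $B'$-module $A\otimes_kM$ contains $A[[z]]^{\rank(M)}$, so it needs at least $\rank(M)\dim_kA$ generators. Its quotient by $\m_{B'}$ is $M/IM$.
\end{proof}

The next proposition does not assume that $P$ is Cohen--Macaulay. Its characteristic $p$ step is a variant of a known inequality, conjectured by Watanabe and Yoshida, between the multiplicity of a parameter ideal and the colength of its tight closure (see~\cite{CE}).

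\begin{prop}\label{prop:length}
Let $P$ be a complete Noetherian local $\OL$-algebra with residue field $k$, flat over $\OL$ and equidimensional of dimension $s+1$. Suppose that $f_1,\dots,f_s\in\m_P$ and that $R=P/(f_1,\dots,f_s)$ is finite over $\OL$. If a quotient $B$ of $P$ is a power series ring over $k$, then
$$\dim_kB/(f_1,\dots,f_s)\le\rank_\OL R.$$
\end{prop}

\begin{proof}
Factor $P\to B$ as $P\to P_1\to P_2\to B$, where $P_1$ is the quotient of $P$ by a minimal prime and $P_2$ is the quotient of $P_1$ by a prime minimal over $\varpi$. These domains have dimensions $s+1$ and $s$. The map $y_i\mapsto f_i$ makes $P$ finite over $\Lambda=\OL[[y_1,\dots,y_s]]$. By dimension, $P_1$ is torsion free over $\Lambda$ and $P_2$ is torsion free over $\Lambda/\varpi$. Call their ranks $h_1$ and $h_2$. Specializing at the prime $(y_1,\dots,y_s)$ gives $h_1\le\rank_\OL R$. Since $P_1$ becomes free over the discrete valuation ring $\Lambda_{(\varpi)}$, we have $h_2\le h_1$.

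Let $Q$ be a power of $\#k$, and let $M$ be $P_2$ viewed as a $P_2$-module through $x\mapsto x^Q$. It is finite of rank $Q^s$, so $M\otimes_{P_2}B$ has rank at least $Q^s$ over $B$. By Lemma~\ref{lemma:rank},
$$Q^s\dim_kB/(f_1,\dots,f_s)\le\dim_kM/(f_1,\dots,f_s)M=\dim_kP_2/(y_1^Q,\dots,y_s^Q).$$
By Lech's limit formula the right side is $(h_2+o(1))Q^s$. Now let $Q\to\infty$.
\end{proof}

Let $E_v/\Q_p$ be a finite extension containing $\zeta_p$, and let $R_v^\square$ be the framed deformation ring of the trivial $N$-dimensional representation of $G_{E_v}$. A representation is \emph{ordinary of weight zero} if it is conjugate to an upper triangular one whose diagonal characters agree with $1,\epsilon^{-1},\dots,\epsilon^{1-N}$ on an open subgroup of inertia. For $\OL$ large enough, there is a reduced $\OL$-flat quotient $R_v$ of $R_v^\square$ whose $\Qbar_p$-points are the lifts that are crystalline and ordinary of weight zero. Its spectrum is a union of components of Kisin's crystalline deformation space, and it is equidimensional with
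\begin{equation}\label{eq:dim}
\dim R_v=1+N^2+[E_v:\Q_p]N(N-1)/2
\end{equation}
(see~\cite[\S3.3]{G} and~\cite[\S1.4]{BLGGT}). Let $B_v$ be the quotient of $R_v^\square/\varpi$ classifying unramified lifts. It is the power series ring over $k$ on the entries of $\Phi-1$, where $\Phi$ is the image of Frobenius.

\begin{lemma}\label{lemma:local}
The ring $B_v$ is a quotient of $R_v$.
\end{lemma}

\begin{proof}
Over $T=\OL[[x_{ij},a_i]]$, take the direct sum of the characters $\mathrm{ur}(1+a_i)\epsilon^{1-i}$ for $1\le i\le N$, and conjugate it by $1+(x_{ij})$. Here $\mathrm{ur}(a)$ is the unramified character taking Frobenius to $a$. Every $\Qbar_p$-point of this family is crystalline and ordinary of weight zero, so $R_v^\square\to T$ factors through $R_v$. Modulo $\varpi$ it factors through $B_v$, by
$$\Phi\mapsto(1+x)\,\mathrm{diag}(1+a_i)\,(1+x)^{-1}.$$
It suffices to show that this map $B_v\to T/\varpi$ is injective. Its Jacobian matrix has generic rank $N^2$, as one sees at $x=0$. By the chain rule, the kernel is stable under partial derivatives. A nonzero element of least order in the kernel therefore has all derivatives zero, so is a $p$th power. Its $p$th root lies in the kernel and has smaller order, a contradiction.
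\end{proof}

\section{Some Small Extensions}

We work with a list of parameters, a number $\Delta\ge2$, and a base field $E$ of degree $d$. A quantity is \emph{bounded} if it is bounded in terms of the parameters, and \emph{small} if it is at most $\Delta^C$ with $C$ bounded. We assume that $D_E$ is small, but not that $d$ is bounded. By Minkowski's inequality, $C^d$ is small whenever $C$ is bounded.

A set $T$ of finite places is small if $\|T\|$ is. An extension $L/E$ is small if $[L:E]$ is bounded and $D_L$ is small. The relative discriminant of an extension of degree $b$ has valuation at most $b(1+v(b!))$ at $v$. So an extension of bounded degree is small exactly when its set of ramified finite places is small. In particular, towers, composita and Galois closures of small extensions are small. A small extension $L$ has small class number, because there are at most $D_L\zeta_L(2)$ ideals of norm at most $D_L^{1/2}$.

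For $z\in L\otimes_\Q\R$, put $|z|=\max_\sigma|\sigma z|$, where $\sigma$ runs over the complex embeddings. The following lemma is proved by Poisson summation, in the manner of Banaszczyk's transference theorems~\cite{Ban}.

\begin{lemma}\label{lemma:lattice}
There is an absolute constant $c$ with the following property. Let $L$ be a number field of degree $g$, let $\mathfrak a\subset\OL_L$ be a nonzero ideal, and let $z\in L\otimes\R$. Then every class in $\OL_L/\mathfrak a$ contains an $x$ with $|x-z|\le c\,(D_L\mathrm N\mathfrak a)^{1/g}$.
\end{lemma}

\begin{proof}
After translating $z$, we may take the zero class. Identify $L\otimes\R$ with $\R^g$ using real and imaginary parts, and put $\ell(\xi)=\sum|\xi_i|^{1/2}$. Let $u$ be a large constant and $T=4u^2(D_L\mathrm N\mathfrak a)^{1/g}$. A nonzero vector $\xi$ in the lattice dual to $T^{-1}\mathfrak a$ comes from an element $y\in L$ with $|\mathrm Ny|\ge(D_L\mathrm N\mathfrak a)^{-1}$. By the inequality of the means,
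$$\ell(\xi)\ge\tfrac12\sum_\sigma|T\sigma y|^{1/2}\ge ug.$$
The function $\ell$ is subadditive, and its ball of radius $R$ has volume proportional to $R^{2g}$. Hence at most $(2j+3)^{2g}$ dual vectors satisfy $\ell(\xi)<(j+1)ug$.

Fix a Gevrey bump function $\phi\ge0$ supported on $[-1,1]$, with integral $1$ and $|\widehat\phi(\xi)|\le B\exp(-|\xi|^{1/2})$. Apply Poisson summation on $T^{-1}\mathfrak a$ to $\prod\phi(x_i-z_i/T)$. Relative to the zero term, the other Fourier terms contribute at most
$$\sum_{j\ge1}\bigl(B(2j+3)^2e^{-ju}\bigr)^g.$$
For a suitable absolute $u$ this is less than $1$. The sum over the lattice is then nonzero, so some $x\in\mathfrak a$ has $|x-z|\le\sqrt2\,T$.
\end{proof}

Thus, in a small extension, we can impose congruences modulo a small ideal at the cost of an archimedean error $T\ge1$ with $T^d$ small.

\begin{lemma}\label{lemma:base}
Let $E$ be totally real, $L/E$ a small Galois extension, and $\Sigma$ a small set. For $v\in\Sigma$, let $M_v/E_v$ have bounded degree.
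\begin{enumerate}
\item There is a small totally imaginary quadratic extension of $E$ not contained in $L$.
\item There is a small totally real extension $E'/E$ of even degree, linearly disjoint from $L$, such that $E'\otimes_EE_v$ is a field containing $M_v$ for every $v\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:lattice}, there is an integer of $E$ with small norm and all conjugates at least $2$ which is $1$ modulo each place in $\Sigma$ or ramified in $L$. Let $w$ be a prime dividing it. For (1), take $E(\sqrt{-x})$, where $x$ is a totally positive integer of small norm with $w(x)=1$.

For (2), enlarge the $M_v$ to have the same bounded even degree $b$. Let $g_v$ be the minimal polynomial of a generator of $\OL_{M_v}$ over $\OL_{E_v}$, and let $\delta_v\le b(1+v(b!))$ be the valuation of its discriminant. By the lemmas of Hensel and Krasner, a monic $g$ of degree $b$ with $g\equiv g_v$ modulo $v^{2\delta_v+1}$ also defines $M_v$. Impose these congruences on $g\in\OL_E[X]$, and ask that $g$ be Eisenstein at $w$. The total modulus is small. So we can take the coefficients of $g$ within $T$ of those of $\prod_{i=1}^b(X-iCT)$, with $T^d$ small and independent of $C$. For a large bounded $C$, all roots of all conjugates of $g$ are real and of size $O(T)$. The field $E'$ defined by $g$ is therefore totally real and small. It is totally ramified at $w$, hence linearly disjoint from $L$.
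\end{proof}

We now add the following to the parameters: distinct primes $p$ and $l$; an integer $m\ge1$; a totally real field $E_0$; a smooth, projective, geometrically connected curve $X_0/E_0$ with a finite map $t:X_0\to\PP^1$ which is \'etale outside $\mu_m\cup\{\infty\}$; and a finite Galois extension $L_0/E_0$ over which all automorphisms of this cover are defined.

\begin{prop}\label{prop:points}
There is a prime $l_0$, depending only on these data, with the following property. Let $E\supset E_0$ be totally real. Let $L/E$ be a small Galois extension containing $L_0$ in which all places above $l_0$ split completely. Let $t:X\to\PP^1_E$ be a cover which becomes isomorphic to $X_0\to\PP^1$ over $L$, and which has points over every real completion of $E$. Then there are a small totally real extension $E'/E$, linearly disjoint from $L$, and a point $P\in X(E')$ such that
$$v(t(P))<0\ \text{ for all }v|p,\qquad v(t(P))>0\ \text{ for all }v|l.$$
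\end{prop}

\begin{proof}
Let $D=t^*\infty$, of degree $\delta$. We obtain $P$ as a zero of a section $f$ of $\OL(eD)$. Let $\mathcal X$ be the normalization of $\PP^1_{\OL_{L_0}}$ in $X_{0,L_0}$, and put $M_e=H^0(\mathcal X,t^*\OL(e))$. Its elements are the functions $f$ such that $f$ is integral over $\OL_{L_0}[t]$ and $t^{-e}f$ is integral over $\OL_{L_0}[1/t]$. We first choose $l_0$ and $e$, independently of $E$ and $X$.

Up to isomorphism, finitely many real covers $Y\to\PP^1_\R$ become isomorphic over $\mathbf C$ to a conjugate of $X_0\to\PP^1$. Suppose that $Y(\R)\ne\emptyset$. We claim that, for all sufficiently divisible $e$, some real section of $\OL(eD)$ has $e\delta$ distinct real zeros. Choose $a\ge1$ with $a\delta$ at least the genus. The map
$$Y(\R)^{a\delta}\to\mathrm{Jac}(Y)(\R),\qquad(y_i)\mapsto\textstyle\sum y_i-aD,$$
is a submersion on a nonempty open set. Torsion points are dense in the target, so this set contains a point $y$ with torsion image. Let $j\ge3$ be a multiple of the order of that image. The zero fibre of the analogous map on $Y(\R)^{ja\delta}$ contains $(y,\dots,y)$. Near this point, any one of the $j$ blocks can be solved for in terms of the others. Thus any two coordinates move freely on the fibre, and some point of the fibre has distinct coordinates. This proves the claim, with $e=ja$.

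By the Weil bounds, there is a prime $\mathfrak l$ of $L_0$, of residue characteristic $l_0\ne p,l$, where $\mathcal X$ has a smooth, geometrically connected fibre with a rational point $x$. For sufficiently divisible $e$, the divisor $e(\delta x-D)$ is principal on this fibre, and all sections of $t^*\OL(e)$ on the fibre lift. Then some $f_0\in M_e$ has reduction with divisor $e\delta x$. Fix $e$ for which this holds and for which the claim holds for every $Y$.

Now let $E$, $L$ and $X$ be given. Put $\Gamma=\Gal(L/E)$ and
$$M=M_e\otimes_{\OL_{L_0}}\OL_L\subset V=H^0(X_L,\OL(eD)).$$
Give $V\otimes_\Q\R$ the supremum norm on coordinates in a fixed $L_0$-basis of $M_e\otimes\Q$. Let $\Gamma$ act on $V$ through the $E$-structure of $X$. Each $\gamma$ acts as $\alpha\otimes\gamma$, where $\alpha$ belongs to the finite group of automorphisms of $X_{0,L_0}$ over $\PP^1_{E_0}$. So $\Gamma$ preserves $M$ and acts with bounded norm. We prescribe $f$ at three kinds of places.

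At the real places of $E$, the sections chosen above give $f_\infty\in V^\Gamma\otimes\R$. Its components come from a fixed finite list. So $f_\infty$ has bounded norm, and there is a fixed $\eta>0$ such that every element of $V^\Gamma\otimes\R$ within $\eta$ of $f_\infty$ has only real zeros.

At $p$ and $l$, fix a $\Z$-linear combination $f^*$ of $1$ and $t^e$ which is $1$ modulo $p$ and $t^e$ modulo $l$.

Finally, let $w$ be a place of $L$ above $\mathfrak l$, with uniformizer $\varpi_w\in\OL_L$. Let $s\in\{1,t^e\}$ be a section not vanishing at $x$. In the completed local ring $\OL_{L_w}[[u]]$ at $x$, one of $f_0/s$ and $(f_0+\varpi_ws)/s$ has constant term of valuation one. Call its numerator $f_w$. If $f\equiv f_w$ modulo $w^2M$, then $f/s$ is a unit times an Eisenstein polynomial of degree $e\delta$.

The places $\gamma w$ are distinct. Apply Lemma~\ref{lemma:lattice} to coefficients with respect to fixed generators of $M_e$. We obtain $T\ge1$ with $T^d$ small and, for any $C$, an element $g\in plM$ within $T$ of $CTf_\infty$ such that
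$$g\equiv f_w-f^*\bmod w^2M,\qquad g\equiv0\bmod(\gamma w)^2M\quad(\gamma\ne1).$$
Put $f=f^*+\sum_\gamma\gamma g\in V^\Gamma$. Then $f\equiv f_w$ modulo $w^2M$. Since $L_w$ is a completion of $E$, the zero scheme of $f$ is a single closed point $P$. Its residue field $E'$ has degree $e\delta$ over $E$ and is totally ramified at the place below $w$, so it is linearly disjoint from $L$. Also $f=[L:E]CTf_\infty+O(T)$, so $E'$ is totally real for a large bounded $C$. Since $f\equiv1$ modulo $pM$, the value $t(P)$ is not integral at any place above $p$. Since $f\equiv t^e$ modulo $lM$, the value $1/t(P)$ is not integral at any place above $l$.

It remains to see that $E'$ is small. The norm of $f$ to $E(t)$ is a nonzero polynomial over $\OL_E$ vanishing at $t(P)$. Its coefficients are fixed forms of degree $\delta$ in the coordinates of $f$, so they have size $O(T^\delta)$. Let $a_0$ be the leading coefficient. Then $a_1=a_0t(P)$ is an algebraic integer whose conjugates are $O(T^\delta)$. So $E(a_1)$ is small, and the nonzero integer $a_0(a_1^m-a_0^m)$ has small norm. The cover $\mathcal X$ is \'etale over $\OL_{L_0}[1/c_0][t,(t^m-1)^{-1}]$ for a fixed integer $c_0$. Hence $LE'/L(a_1)$ is unramified outside $c_0a_0(a_1^m-a_0^m)$, and $E'$ is small.
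\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

\subsection{Results used}\label{sec:inputs}
A finite group $\Gamma\subset\GL_N(\overline\F_p)$ is \emph{adequate} if $p\nmid N$, the group $H^1(\Gamma,M_N(\overline\F_p))$ vanishes, and the semisimple elements of $\Gamma$ span $M_N(\overline\F_p)$. We use the criterion of Guralnick, Herzig, Taylor and Thorne~\cite[Theorem~A.9]{Thorne}. Suppose that $\Gamma$ is irreducible, and that the subgroup generated by its elements of $p$-power order has irreducible constituents of dimension at most $a$. If $p\ge2(a+1)$, then $\Gamma$ is adequate.

Let $K/E$ be a CM extension and let $N$ be even. \emph{Automorphic} will mean attached to a regular algebraic, conjugate self-dual, cuspidal representation $\pi$ of $\GL_N(\mathbf A_K)$ of weight zero. We use local-global compatibility as stated in~\cite[Theorem~2.1.1]{BLGGT}. Such a $\pi$ is ordinary at a prime if it is an unramified twist of Steinberg at all places above that prime, or if it is unramified there and its Galois representation is ordinary (\cite[\S2.1]{BLGGT}, \cite[\S5]{G}).

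\begin{theorem}[Thorne, Allen]\label{theorem:inputs}
Let $p$ be an odd prime with $K\not\subset E(\zeta_p)$. Let $\overline\sigma$ be the mod $p$ representation of an ordinary $\pi$, and suppose that $\overline\sigma(G_{K(\zeta_p)})$ is adequate.
\begin{enumerate}
\item A finitely ramified lift $\sigma$ of $\overline\sigma$ to $\Qbar_p$ is automorphic if $\sigma^c\cong\sigma^\vee\epsilon^{1-N}$ and $\sigma$ is ordinary of weight zero above $p$.
\item For such $\sigma$, the geometric Selmer group $H^1_g(E,\Ad\,\sigma)$ vanishes.
\item Suppose that the places above $p$ split in $K$. Fix an extension of $\overline\sigma$ to $G_E\to\GG_N(k)$ with multiplier $\ebar^{1-N}$. The ring classifying its deformations with multiplier $\epsilon^{1-N}$ which, on $G_K$, are unramified outside $p$ and crystalline ordinary of weight zero above $p$ is finite over $\OL$.
\end{enumerate}
\end{theorem}

These are~\cite[Theorem~9.1]{Thorne}, \cite[Theorem~A]{Allen} and~\cite[Theorem~10.2]{Thorne}. For the last, one first makes a soluble base change so that $\pi$ ramifies only at split places. This is permitted by~\cite[Lemma~1.2.3]{BLGGT}, and its size plays no role.

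\subsection{Reductions}
Let $r$ be as in Theorem~\ref{theorem:main}. By~\eqref{eq:nak}, we may replace $A$ by $A/\m_BA$ for any subalgebra $B$ of small dimension. We may pass to a small totally real extension of $E$ that preserves adequacy. We may also extend $k$ to a field $k'$: if $J'\subset A\otimes_kk'$ satisfies the conclusion, so does $J'\cap A$.

Let $v\in\Sigma$ be prime to $p$. The extension of $E_v$ cut out by $\rbar$ has bounded degree. Let $Q$ be the order of its residue field. Over this extension the image of $r$ is a $p$-group, so the image of inertia is generated by an element $\tau_v$ conjugate to $\tau_v^Q$. By Lemma~\ref{lemma:charpoly}, the coefficients of the characteristic polynomials of all the $\tau_v$ generate an algebra $B$ of dimension at most $\prod q_v^C$, with $C$ bounded. Modulo $\m_BA$ we have $(\tau_v-1)^N=0$, and hence $\tau_v^{p^N}=1$. So we may assume that \emph{$r(I_v)$ has bounded order for every $v$}.

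Next we normalize the multiplier $\mu$. This is needed only when $[E:\Q]$ is a parameter. Let $s$ be the order of the totally even character $\mu\ebar^{N-1}$. Let $l_1$ be a prime factor of the value at $2s\Delta$ of the $2s$th cyclotomic polynomial. Then $l_1$ is small, prime to $\Delta$, and $1$ modulo $2s$. Choose a Dirichlet character $\psi$ of conductor $l_1$ and order $2s$, with values in the quadratic extension of $k$. The field cut out by $\mu\ebar^{N-1}\psi^2$ is small, totally real, and totally ramified above $l_1$. Passing to this field and twisting by $\psi$ preserve adequacy. So we may assume that $\mu=\ebar^{1-N}$.

By Zsigmondy's theorem, for every large $j$ there is a prime $m>N+1$ modulo which $p$ has order $2j[k:\F_p]$. The residue field of a prime $\lambda|p$ of $E_0=\Q(\zeta_m)^+$ then contains $k$. If $[E:\Q]$ is bounded, then only a bounded number of the fields $\Q(\zeta_m)$ meet $E(\rbar,\zeta_p)$ nontrivially. So we can take $m$ bounded with $\rbar(G_{EE_0(\zeta_p)})$ adequate. Under the last hypothesis of the theorem, any such $m$ will do. Replace $E$ by $EE_0$, and $k$ by the residue field of $\lambda$.

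\subsection{Potential automorphy}
Fix an elliptic curve $\EE/\Q$ without complex multiplication whose mod $3$ representation is surjective. Fix a prime $l\equiv1\pmod m$ of good ordinary reduction, with $l\ne p$, $l>2N+2$, and surjective mod $l$ representation. Put
$$\rbar'=\mathrm{Sym}^{N-1}H^1(\EE_{\Qbar},\F_l).$$
This is symplectic, with multiplier the $(1-N)$th power of the cyclotomic character. (Auxiliary representations of this kind are used in~\cite{BL}.)

Let $E'$ be \emph{any} totally real field. Since $G_{E'}$ contains every complex conjugation, its images on $\EE[3]$ and $\EE[l]$ contain $\SL_2(\F_3)$ and $\SL_2(\F_l)$. So $\EE$ is modular over $E'$ by~\cite[Theorem~3]{FLS}, which requires only that $\EE[3]$ be absolutely irreducible over $E'(\zeta_3)$. All symmetric powers of a non-CM Hilbert modular form of regular weight are cuspidal automorphic~\cite{NT}. Thus, for every CM quadratic extension $K'/E'$, the representation $\rbar'|G_{K'}$ comes from an ordinary $\pi$. Moreover $\rbar'(G_{K'(\zeta_l)})$ is adequate.

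The Dwork family of degree $m$ provides lisse sheaves $V_{\lambda_1}$ of rank $N$ on $\mathbf A^1_{E_0}\setminus\mu_m$, with coefficients in $\OL_{E_0,\lambda_1}$, for the primes $\lambda_1\nmid2m$ of $E_0$. Fix $\lambda'|l$. After a Tate twist, these sheaves have the following properties; see~\cite[\S4, Proposition~4.2, Lemmas~5.1 and~5.3]{BLGHT} and the proof of~\cite[Theorem~3.1.2]{BLGGT}.
\begin{itemize}
\item They are symplectic, with multiplier the $(1-N)$th power of the cyclotomic character. Their fibres at a point $t$ over a number field form a compatible system.
\item The geometric monodromy group of $V_\lambda/\lambda\times V_{\lambda'}/\lambda'$ is $\Sp_N(k)\times\Sp_N(\F_l)$.
\item If $v|l$ and $v(t)>0$, then $V_{\lambda',t}$ is ordinary of weight zero at $v$.
\item If $v|p$ and $v(t)<0$, then $V_{\lambda',t}$ corresponds at $v$ to an unramified twist of Steinberg.
\end{itemize}
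Let $X/E$ be the smooth compactification of the scheme of symplectic isomorphisms from $\rbar\times\rbar'$ to $V_\lambda/\lambda\times V_{\lambda'}/\lambda'$. Define $X_0/E_0$ in the same way, with $(1\oplus\ebar^{1-N})^{N/2}$ in place of $\rbar$. These covers are geometrically connected, and they are isomorphic over $E(\rbar,\zeta_p)$. In odd characteristic all involutions of multiplier $-1$ are conjugate under $\Sp_N$, so $X$ has points over every real completion. Take $L_0$ and $l_0$ as in Proposition~\ref{prop:points}.

By Lemma~\ref{lemma:base}, choose a small CM quadratic extension $K/E$ not contained in $E(\rbar,\zeta_{pl})$. Put $L=KL_0(\rbar,\zeta_{pl})$. Add to $\Sigma$ the places above $l_0$ and those ramified in $L$. For $v\in\Sigma$, the closed subgroup of $G_{E_v}$ generated by $\ker(r|I_v)$ and a Frobenius lift has index $\#r(I_v)$. So there is $M_v/E_v$ of bounded degree which contains the completions of $L$ and over which $r$ is unramified.

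Now replace $E$ by the extension in Lemma~\ref{lemma:base}(2), and then by the extension in Proposition~\ref{prop:points}. Replace $K$ and $L$ by their composita with the new field. Theorem~\ref{theorem:inputs}(1), applied at $l$, shows that $V_{\lambda',t(P)}|G_K$ is automorphic. The corresponding $\pi$ is an unramified twist of Steinberg above $p$, so it is ordinary at $p$. By compatibility, its mod $\lambda$ representation is $\rbar|G_K$. After a small extension, we have therefore arranged the following:
\begin{itemize}
\item $d=[E:\Q]$ is even, and $K/E$ and $r$ are unramified at all finite places;
\item each $v|p$ splits in $K$, the field $E_v$ contains $\zeta_p$, and $\rbar|G_{E_v}$ is trivial;
\item $\rbar|G_K$ satisfies the hypotheses of Theorem~\ref{theorem:inputs}.
\end{itemize}

\subsection{Counting lifts}\label{sec:count}
Enlarge $\OL$ as needed; the estimates below do not involve the coefficient field. By~\cite[\S1.1]{BLGGT}, the representation $r|G_K$ extends naturally to a homomorphism $G_E\to\GG_N(A)$ with multiplier $\ebar^{1-N}$. Let $R$ be the ring of Theorem~\ref{theorem:inputs}(3) for its reduction, with local conditions $R_v$. Let $S_p$ be the set of places of $E$ above $p$.

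Since the multiplier is totally odd and $H^0(G_E,\Ad\,\rbar(1))=0$, the version of $R$ framed at $S_p$ is a quotient of
$$P=\Bigl(\widehat\bigotimes_{v\in S_p}R_v\Bigr)[[x_1,\dots,x_g]]$$
by $g+dN(N-1)/2$ elements, for some $g$. It is also a power series ring over $R$ in $N^2\#S_p$ variables. (See~\cite[Proposition~2.2.9, Corollary~2.2.12, Lemma~2.3.4]{CHT}.) The ring $P$ is flat over $\OL$ and equidimensional. By~\eqref{eq:dim}, we get
$$R=P/(f_1,\dots,f_s),\qquad s=\dim P-1.$$
By Lemma~\ref{lemma:local}, the power series ring $B=(\widehat\bigotimes B_v)[[x_1,\dots,x_g]]$ is a quotient of $P$. As $r$ is unramified above $p$, it defines a map $R\to A$ which factors through $B/(f_1,\dots,f_s)$. Let $A_0$ be the image of this map. Proposition~\ref{prop:length} gives
$$\dim_kA_0\le\rank_\OL R.$$

A first order deformation of a $\Qbar_p$-point $\sigma$ of $R$ is crystalline above $p$. So the tangent space at $\sigma$ embeds in $H^1_g(E,\Ad\,\sigma)$, which vanishes. Hence $R[1/p]$ is reduced, and $\rank_\OL R$ is the number of its $\Qbar_p$-points. These points are determined by their traces on $G_K$~\cite[Lemma~2.1.12]{CHT}. By Theorem~\ref{theorem:inputs}(1) and local-global compatibility, they come from distinct representations $\pi$ which are unramified at all finite places.

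Since $4|Nd$, there is a unitary group $G$ in $N$ variables for $K/E$ which is compact at infinity and quasi-split at all finite places. Let $U$ be a compact open subgroup which is hyperspecial at every finite place. By~\cite[Th\'eor\`eme~5.4]{Labesse}, each of our $\pi$ descends to an automorphic representation of $G$ which is trivial at infinity and has a $U$-fixed vector. Distinct $\pi$ give distinct Hecke eigensystems. Thus
$$\rank_\OL R\le h:=\#\,G(E)\backslash G(\mathbf A_E^\infty)/U.$$
Let $\Gamma_1,\dots,\Gamma_h$ be the stabilizers of the double cosets, and let $\omega$ be the quadratic character of $K/E$. The mass formula (see~\cite[\S2]{GHY}) reads
$$\sum_{i=1}^h\frac1{\#\Gamma_i}=2^{1-Nd}\prod_{j=1}^N|L(1-j,\omega^j)|.$$
The factor with $j=1$ is at most $2^d$ times the class number of $K$. By the functional equation, each other factor is at most $(C^dD_E)^N$ with $C$ bounded. Each $\Gamma_i$ is a finite group of automorphisms of an $\OL_K$-lattice of rank $N$. It acts faithfully modulo $3$, so $\#\Gamma_i\le3^{2dN^2}$. Therefore $h$ is small, and so is $\dim_kA_0$.

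Take $J=\m_{A_0}A$. The first inequality of Theorem~\ref{theorem:main} follows from~\eqref{eq:nak}. Modulo $J$, the representation $r|G_K$ is conjugate to $\rbar|G_K$. Since $K$ has bounded degree over the original field, the second inequality follows as well. \qed

\section{Some Consequences}

\subsection{Proof of Theorem~\ref{theorem:one}}
As observed in~\cite{AC}, the ring $\Runiv\otimes_{\Rloc}k$ is a quotient of $\Ru/p$, because the deformation it carries is constant at the places above $p$. By Nakayama's lemma for complete rings, it is enough to bound $\dim_kA$ uniformly for the Artinian quotients $A$ of $\Ru/p$. Let $\rho$ be the deformation over $A$. Its traces generate $A$~\cite{Carayol}.

On $G_{F(\rhobar)}$, the character $\det\rho$ has $p$-power order and is unramified outside $S$. It is thus tame, and factors through a ray class group of small order. So the values of $\det\rho$ on $G_F$ span a subalgebra of small dimension. By~\eqref{eq:nak}, we may assume that $\det\rho=\det\rhobar$.

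It now suffices to find an ideal $J$ such that $\dim_kA/\dim_k(A/J)$ is small and $\rho\bmod J$ has projective image of bounded order. Indeed, $p\nmid n$, so the scalars in the image lie in $k^\times$, and the image itself has bounded order. Lemma~\ref{lemma:charpoly}, applied to each of its elements, then shows that $\dim_kA/J$ is bounded. In case (b), such a $J$ is given by Theorem~\ref{theorem:main} with $r=\rho$.

In case (a), put $E=F^+$. We construct an orthogonal representation $W$ of $G_E$ over $A$ whose reduction is adequate on $G_{E(\zeta_p)}$. If $F=E$, take $W=\Ad^0(\rho)$ with the trace form.

Otherwise, let $L$ be the Galois closure of $F(\rhobar,\zeta_p)/E$. By Lemma~\ref{lemma:base}, after a small totally real base change linearly disjoint from $L$, some place $w|p$ of $E$ splits completely in $L$. By Lemma~\ref{lemma:lattice}, choose $\alpha\in\OL_F$ of small norm which is a uniformizer at one place above $w$ and a unit at the others. Let $\chi$ be the character of $F(\sqrt\alpha)/F$, and put
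$$W=\Ind_{G_F}^{G_E}(\Ad^0(\rho)\otimes\chi).$$
The $[F:E]$ conjugates of $\chi|G_L$ are distinct, as one sees from their ramification above $w$. Since $F\cap E(\zeta_p)=E$, the group $G_{E(\zeta_p)}$ permutes their eigenspaces in $\overline W$ transitively. The stabilizer of one eigenspace is $G_{F(\zeta_p)}$, which acts absolutely irreducibly on it. So $\overline W|G_{E(\zeta_p)}$ is absolutely irreducible.

In either case, the elements of $p$-power order in the image of $\overline W$ come from $G_{\widetilde F}$, because $p\nmid[\widetilde F:E]$. On that group $\overline W$ is a sum of representations of dimension $n^2-1$. As $p\ge2n^2$, the criterion of \S\ref{sec:inputs} gives adequacy.

To obtain a symplectic representation, we tensor with the $p$-torsion of an elliptic curve. By Hilbert irreducibility, fix curves $\EE_1,\EE_2,\dots$ over $\Q$ such that $G_{\Q(\zeta_p)}$ has image $\SL_2(\F_p)^j$ on $\prod_{i\le j}\EE_i[p]$ for every $j$. The image of $G_E$ contains the normal subgroup generated by complex conjugation, so $G_{E(\zeta_p)}$ also has image $\SL_2(\F_p)^j$. Let $L'=E(\overline W,\zeta_p)$. The image of $G_{L'}$ is a normal subgroup of bounded index in this product. For a bounded $j$ it cannot be central, so it surjects onto some factor, say the $i$th. Put
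$$N=2(n^2-1)[F:E],\qquad r=W\otimes\EE_i[p]\otimes\ebar^{-N/2}.$$
Then $r$ is symplectic with multiplier $\ebar^{1-N}$. The group $G_{E(\zeta_p)}$ acts on $\overline W\times\EE_i[p]$ through the product of two adequate groups. Tensor products of semisimple elements are semisimple, and the K\"unneth formula gives the vanishing of $H^1$. So $\rbar(G_{E(\zeta_p)})$ is adequate. The set of ramified places of $r$ is small, and its inertia groups above $p$ have bounded order. Theorem~\ref{theorem:main} gives an ideal $J$ modulo which $r$, and hence $\Ad^0(\rho)$, has image of bounded order. This is what we needed.

Finally, suppose that $F=E$ and that the image of $\rhobar$ contains $\SL_n(\F_p)$. The groups $\SL_n(\F_p)$ and $\SL_2(\F_p)$ are perfect, so the proof of adequacy works over every abelian extension of $E(\zeta_p)$. The last part of Theorem~\ref{theorem:main} applies, and no other step used a bound on $[F:\Q]$. \qed

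\subsection{Proof of Theorem~\ref{theorem:unitary}}
As above, consider an Artinian quotient $A$ of $\Ru/p$, and use class field theory to reduce to a constant multiplier $\mu$. Then $A$ is generated by the traces of the associated $\rho:G_K\to\GL_n(A)$~\cite[Lemma~2.1.12]{CHT}.

After a small totally real base change linearly disjoint from $L=K(\rbar,\zeta_{4p})$, we may assume that a place of $E$ above $p$ splits completely in $L$. Let $w$ and $w^c$ be the places of $K$ above it. Since $\sqrt{-1}\in K_w$, Lemma~\ref{lemma:lattice} gives $u\in\OL_K$ with small conjugates such that $a=1+u^2$ is a uniformizer at $w$ and a unit at $w^c$. The extension $K(\sqrt{a+\sqrt a})/K$ is small and cyclic of degree four. Enlarging $k$, let $\theta$ be a faithful character of its Galois group, and put $\chi=\theta/\theta^c$.

Since $\chi\chi^c=1$, the symmetric pairing that polarizes $\rho$ also polarizes $\rho\otimes\chi$. So $\Ind_{G_K}^{G_E}(\rho\otimes\chi)$ is symplectic with multiplier $\mu$~\cite[\S1.1]{BLGGT}. The character $\chi/\chi^c=\chi^2$ is ramified at $w$, hence nontrivial on $G_L$. As $K\not\subset E(\zeta_p)$, the reduction of the induced representation is absolutely irreducible on $G_{E(\zeta_p)}$. It is adequate because $p\ge2(n+1)$. Theorem~\ref{theorem:main} and Lemma~\ref{lemma:charpoly} finish the proof as before. \qed

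\subsection{Proof of Theorem~\ref{theorem:lower}}
Here constants may depend on $F$ and $\rhobar$. Let $L=F(\rhobar,\zeta_p)$. Since $\rhobar|G_{F(\zeta_p)}$ is absolutely irreducible, there is $g\in\Gal(L(\zeta_{p^\infty})/F(\zeta_p))$ of order prime to $p$ with $\rhobar(g)$ not scalar. It fixes all $p$-power roots of unity. After enlarging $k$, write $k^n=V_1\oplus V_2$, where the $V_i$ are $g$-stable of dimensions $n_i>0$ and have no eigenvalue in common.

Fix a large integer $s$, and let $j\to\infty$. The extension $L(\zeta_{p^{j+s}})/L^g$ is abelian, and its characters have conductors of norm $p^{O(j)}$. We use the following form of Linnik's theorem~\cite[Theorem~1.1]{TZ}. If a conjugacy class meets an abelian subgroup with a given fixed field, then it is the Frobenius class of an unramified prime whose norm is polynomially bounded by the conductors of the characters of that subgroup. Apply this to $s$ elements $g\gamma$ with $\gamma\in\Gal(L(\zeta_{p^{j+s}})/L(\zeta_{p^j}))$. We obtain a set $S$ of $s$ places with $q_v\equiv1\pmod{p^j}$, with $\rhobar(\mathrm{Frob}_v)$ conjugate to $\rhobar(g)$, and with $\|S\|\le p^{O(j)}$. Write $\Sigma=\Sigma_0\sqcup S$.

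Consider deformations of $G_{F,\Sigma}$ in characteristic $p$ with determinant $\det\rhobar$, framed at $\Sigma$. Their universal ring has a presentation over the completed tensor product of the local lifting rings with $a$ variables and $b$ relations, where $a-b\ge\#\Sigma-C_0$ and $C_0$ is independent of $S$. It is a power series ring in $n^2\#\Sigma-1$ variables over the unframed ring. (See~\cite[\S3]{Gee}.)

At $\Sigma_0$, impose that the lift is constant. At $v\in S$, a Frobenius lift determines a decomposition lifting $V_1\oplus V_2$. Impose that a generator of tame inertia acts on the two summands by the scalars $(1+y_v)^{n_2}$ and $(1+y_v)^{-n_1}$. As $p>n$, this defines a quotient
$$k[[z_1,\dots,z_{n^2-1},y_v]]/(y_v^{p^{j_v}})$$
of the lifting ring, where $p^{j_v}\ge p^j$ exactly divides $q_v-1$. Set the framing variables equal to zero. We obtain a quotient of $A_S$ of the form $B/(y_v^{p^{j_v}}:v\in S)$, where $B$ is the quotient of a power series ring in $sn^2+a$ variables by $b+n^2\#\Sigma-1$ elements. Thus
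$$\dim B\ge s-C_0-n^2\#\Sigma_0\ge1$$
if $s$ was chosen large enough. Therefore $\dim_kA_S\ge\dim_kB/\m_B^{p^j}\ge p^j\ge\|S\|^c$. \qed

\subsection{Proofs of Corollaries~\ref{corr:order} and~\ref{corr:growth}}
Let $h=\dim_k\Ru/p\le\Delta^C$. The number of $\Qbar_p$-points of $\Ru$ is at most $\rank_\OL\Ru\le h$. The maximal ideal $\m$ of $\Ru/p$ satisfies $\m^h=0$, so $1+M_n(\m)$ has exponent at most $ph$. This proves Corollary~\ref{corr:order}.

In Corollary~\ref{corr:growth}, some trace of $\rho$ differs from its constant term by an element of finite valuation $a>0$. The traces of $\rho\bmod t^j$ therefore generate an algebra of dimension at least $j/a$. This algebra is a quotient of $\Ru/p$ for the set $S_j$. By Theorem~\ref{theorem:one}, $j=O(\|S_j\|^C)$. \qed

\begin{thebibliography}{BLGHT}

\bibitem[All]{Allen} P.~B. Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. \textbf{165} (2016).

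\bibitem[AC]{AC} P.~B. Allen and F.~Calegari, \emph{Finiteness of unramified deformation rings}, Algebra Number Theory \textbf{8} (2014), 2263--2272.

\bibitem[Alp]{Alpoge} L.~Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv:2109.07917.

\bibitem[Ban]{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993).

\bibitem[BL]{BL} T.~Barnet-Lamb, \emph{On the potential automorphy of certain odd-dimensional Galois representations}, arXiv:0901.2514.

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[Bos]{Boston} N.~Boston, \emph{Some cases of the Fontaine--Mazur conjecture, II}, J. Number Theory \textbf{75} (1999).

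\bibitem[CG]{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018).

\bibitem[Car]{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994).

\bibitem[CE]{CE} C.~Ciuperc\u a and F.~Enescu, \emph{An inequality involving tight closure and parameter ideals}, arXiv:math/0306349.

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[FLS]{FLS} N.~Freitas, B.~V. Le Hung and S.~Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015).

\bibitem[GHY]{GHY} W.~T. Gan, J.~Hanke and J.-K. Yu, \emph{On an exact mass formula of Shimura}, Duke Math. J. \textbf{107} (2001).

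\bibitem[Gee]{Gee} T.~Gee, \emph{Modularity lifting theorems}, Essential Number Theory \textbf{1} (2022).

\bibitem[Ger]{G} D.~Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. \textbf{373} (2019).

\bibitem[KW]{KW} C.~Khare and J.-P. Wintenberger, \emph{On Serre's conjecture for $2$-dimensional mod $p$ representations of $\Gal(\Qbar/\Q)$}, Ann. of Math. \textbf{169} (2009).

\bibitem[Lab]{Labesse} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.

\bibitem[Luo]{Luo} Y.~Luo, \emph{On Boston's unramified conjecture for $\GL_2$ and McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[NT]{NT} J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for Hilbert modular forms}, arXiv:2212.03595.

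\bibitem[Tho]{Thorne} J.~A. Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, with an appendix by R.~Guralnick, F.~Herzig, R.~Taylor and J.~A. Thorne, J. Inst. Math. Jussieu \textbf{11} (2012).

\bibitem[TZ]{TZ} J.~Thorner and A.~Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory \textbf{11} (2017).

\bibitem[Zha]{Zhang} X.~Zhang, \emph{Modular points and dimensions of Eisenstein deformation spaces}, arXiv:2512.21249.

\end{thebibliography}

\end{document}
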